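\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propos}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\ce}{\mathsf{ce}}
\newcommand{\Kp}{\mathsf{K}^+}
\newcommand{\Di}{\Diamond}

\title{On cut elimination and strong completeness for the modal $\mu$-calculus with infinite sets of assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct cut elimination procedure for non-well-founded proofs of the full modal $\mu$-calculus from an arbitrary set of assumptions. The procedure is computable and non-expansive, and it requires neither guardedness nor a bound on alternation. We show that the calculus is strongly locally and globally complete for neighbourhood models, which confirms a conjecture of Shamkanov on the logic $\Kp$. Finally, well-founded $\omega$-derivations capture the same consequence relation for alternation-free formulas, but fail to do so after a single alternation.
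\end{abstract}

\section{Introduction}

A cut elimination procedure for infinite proofs must preserve the global condition that makes these proofs sound. This becomes harder when least and greatest fixed points alternate. The present article treats unrestricted alternation, that is, the modal $\mu$-calculus \cite{Koz}, in the presence of an arbitrary set of assumptions $\Sigma$.

Our starting point is the work of Shamkanov \cite{Sh} on the logic $\Kp$, whose only fixed points are the formulas $\Box^+A=\nu x.\Box(A\wedge x)$. In his calculus, each modal inference may use a new finite part of $\Sigma$. He proved that every provable sequent has a slim cut-free proof, and that provability agrees with derivability in a Hilbert system with an $\omega$-rule. By analogy with his result on a logic of common knowledge \cite{ShS4}, he conjectured that this system is strongly locally and globally complete for neighbourhood semantics.

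Other cut elimination results concern calculi without infinite sets of assumptions. Fragments of linear logic with fixed points were treated in \cite{FS,BDS,CL}, and a constructive fragment of the $\mu$-calculus in \cite{ALM}. Sierra Miranda and Studer gave a new proof for $\Kp$ in \cite{SS}. Bauer and Saurin obtained syntactic cut elimination for the full $\mu$-calculus through a translation into linear logic \cite{BS}. Afshari and Kloibhofer gave a direct procedure for cyclic proofs of guarded alternation-free formulas and pointed out the interest of a direct proof for the whole calculus \cite{AK}. For finite $\Sigma$, the mere existence of cut-free proofs can also be derived from Kripke completeness in the manner of \cite{NW}. For infinite $\Sigma$, Kripke completeness fails.

We extend the theorem of \cite{Sh} to the full $\mu$-calculus, with no restriction on $\Sigma$ or on cut formulas (Theorem~\ref{main}). The cut-free proof is computed directly from the given one, and its first $n$ modal layers depend only on the first $n$ layers of the input. We then prove strong neighbourhood completeness for the full calculus (Theorem~\ref{compl}) and deduce Shamkanov's conjecture (Theorem~\ref{conj}). We also show that his correspondence with $\omega$-derivations extends to all alternation-free formulas and breaks down at the first alternation (Theorems~\ref{af} and~\ref{fail}).

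The procedure is a machine that lets the two premises of a cut question each other. This view of cut elimination is due to Coquand \cite{Coq} and underlies the games of Hyland and Ong \cite{HO}, which Clairambault extended to fixed points in the intuitionistic setting \cite{Cl}. As in \cite{BDS}, correctness is shown by giving truth values to cut formulas. Here the values come from a parity game played on the memory of the machine. Thus the procedure is effective, although its verification is not constructive, and we claim no bound on its running time.

Sections~\ref{s2} and~\ref{s3} fix the logic and the sequent calculus. Section~\ref{s4} shows how to remove repeated formulas from proofs. The machine is defined in Section~\ref{s5} and verified in Section~\ref{s6}. Section~\ref{s7} contains the completeness theorem, Section~\ref{s8} deals with $\Kp$, and Section~\ref{s9} with $\omega$-derivations.

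\section{The $\mu$-calculus and its neighbourhood models}\label{s2}

In this section, we fix notation and list the known facts that we use.

\emph{Terms} are built from countably many propositional variables $p$, their negations $\ol p$, the constants $\bot,\top$ and fixed-point variables $x$ by means of $\vee,\wedge,\Di,\Box,\mu x,\nu x$. A \emph{formula} is a term without free fixed-point variables. The negation $\ol A$ is defined by De Morgan duality, with $\ol x=x$, and $A\to B$ means $\ol A\vee B$. Formulas of the forms $\ol p$, $\bot$, $A\vee B$, $\Di A$, $\mu x.A$ are \emph{disjunctive}. So exactly one of $A$ and $\ol A$ is disjunctive.

The \emph{components} of $A_0\vee A_1$ and $A_0\wedge A_1$ are $A_0$ and $A_1$. The component of $\Di A$ and $\Box A$ is $A$. The component of $\eta x.A$, where $\eta\in\{\mu,\nu\}$, is its unfolding $A[\eta x.A/x]$. The \emph{closure} of a formula under taking components is finite.

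A \emph{thread} is an infinite sequence of formulas, each a component of the preceding one. In every thread, a unique fixed-point formula occurs infinitely often and is a subformula of almost all members (see, e.g., \cite{CL}). The thread is \emph{good} if this is a $\nu$-formula. Exactly one of a thread and its negation is good. Give a $\nu$-formula of length $l$ the \emph{priority} $2l$, and a $\mu$-formula of length $l$ the priority $2l+1$. Then a thread is good if and only if the least priority occurring infinitely often is even.

A term is \emph{guarded} if every occurrence of a bound variable is separated from its binder by a modality. It is \emph{alternation-free} if no subterm $\eta x.A$ has a free occurrence of $x$ in $A$ within the scope of a binder of the other kind in $A$. A thread starting from a guarded formula contains infinitely many modal formulas. A good thread starting from an alternation-free formula contains only finitely many $\mu$-formulas.

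A \emph{(neighbourhood) model} consists of a non-empty set $W$, a valuation and an operation $\Box$ on subsets of $W$ such that $\Box W=W$ and $\Box(X\cap Y)=\Box X\cap\Box Y$. The operation $\Di$ is its dual. Truth sets $\sem A$ are defined as usual, with $\mu$ and $\nu$ denoting least and greatest fixed points, and $\sem\Sigma=\bigcap_{B\in\Sigma}\sem B$. Kripke models are a special case.

Every Kripke-valid formula is provable in Kozen's calculus \cite{Wal}, whose axioms and rules are sound in all models. Hence it is valid in all models. Consequently, the usual guarded normal form applies: every formula is equivalent in all models to a guarded one, which is alternation-free if the original is (see \cite{Wal,AK}).

The \emph{evaluation game} has positions $(w,A)$. Verifier chooses a component of a disjunction, Falsifier chooses a component of a conjunction, and fixed points are unfolded. At $(w,\Box A)$, Verifier chooses $X$ with $w\in\Box X$, Falsifier chooses $w'\in X$, and the play continues from $(w',A)$. At $(w,\Di A)$, the roles are exchanged. Literals and constants are evaluated, and a player who cannot move loses. Verifier wins an infinite play if its thread is good.

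Parity games with finitely many priorities are determined, and each player has one positional strategy that wins from all his winning positions \cite{EJ,GTW}. Falsifier wins the evaluation game from $(w,A)$ if and only if $w\notin\sem A$. This is the usual adequacy theorem \cite{EJ,GTW}, applied to the bimodal Kripke model on $W\sqcup\mathcal P(W)$ in which $\Box$ is read as ``in some neighbourhood, at every point''. Finally, every B\"uchi automaton can be effectively converted into a deterministic parity automaton, so that its language is Borel \cite{GTW}, and Borel games are determined \cite{Mar}.

\section{A sequent calculus with assumptions}\label{s3}

We now describe the proofs to be transformed. Fix a set of formulas $\Sigma$. A \emph{sequent} is a finite multiset of formulas, read disjunctively. The \emph{initial sequents} are $\Gamma,\ol p,p$ and $\Gamma,\top$. The rules are
\[
(\vee)\ \frac{\Gamma,A_i}{\Gamma},\qquad
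(\wedge)\ \frac{\Gamma,A_0\qquad\Gamma,A_1}{\Gamma},\qquad
(\eta)\ \frac{\Gamma,A[\eta x.A/x]}{\Gamma},
\]
\[
(\Box)\ \frac{\ol{\Sigma_0},\Lambda,A}{\Phi,\Di\Lambda,\Box A},\qquad
(\mathsf{cut})\ \frac{\Gamma,A\qquad\Gamma,\ol A}{\Gamma}.
\]
In the first three rules, $\Gamma$ contains a designated \emph{principal} occurrence of $A_0\vee A_1$, $A_0\wedge A_1$ or $\eta x.A$ respectively. In $(\Box)$, the formula $\Box A$ is principal and $\Sigma_0$ is a finite subset of $\Sigma$. Weakening and contraction are built in: in an application of a rule, each occurrence shown in a premise may be replaced by any finite number of copies, possibly none.

An occurrence in a premise has at most one \emph{parent} in the conclusion. A copy of a member of $\Gamma$ has that member as its parent, and we call this a \emph{copying step}. A displayed component has the principal occurrence as its parent, and $C\in\Lambda$ has the parent $\Di C$. These steps are \emph{proper}. Cut formulas and members of $\ol{\Sigma_0}$ have no parents.

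A \emph{trace} on a branch is a sequence of occurrences, each the parent of the next. It may start at any node. A trace is \emph{good} if it has infinitely many proper steps and these form a good thread. A \emph{$\Sigma$-proof} is a possibly infinite tree of inferences whose leaves are initial sequents and whose infinite branches all carry good traces. It is \emph{slim} if no premise contains a formula twice, and \emph{regular} if it has finitely many subtrees up to isomorphism.

The \emph{depth} of a node is the number of applications of $(\Box)$ between it and the root. The depth of an inference is that of its conclusion. We write $\pi\sim_n\tau$ if $\pi$ and $\tau$ have the same root sequent and the same inferences, including initial ones, of depth less than $n$. An operation on proofs is \emph{non-expansive} if it preserves every relation $\sim_n$.

\section{Loose proofs and slimming}\label{s4}

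It is convenient to construct proofs whose sequents are sets, as in \cite{NW}. In this section, we turn them into slim proofs.

A \emph{loose $\Sigma$-proof} is defined like a $\Sigma$-proof, with two changes. Sequents are sets, and each premise is a subset of the set shown in the rule. A formula in a premise has \emph{all} the parents that the rule offers for it, so traces may merge. To obtain a slim proof, we must keep one incoming step for each formula without losing all good traces of a branch. The choice below adapts the lexicographic profiles used for B\"uchi automata \cite{FKVW}; compare also the thinning rule in \cite{St}.

\begin{lemma}\label{slim}
Every loose $\Sigma$-proof can be made into a slim $\Sigma$-proof by choosing parents. The choice at a node is computed from the path leading to that node.
\end{lemma}
\begin{proof}
We assign to every occurrence a \emph{key} $(s,k_0,k_1,\dots)$, a sequence of rationals that are almost all zero. An occurrence at height $n$ without parents has the key $(n,0,0,\dots)$. A step from height $n$ to height $n+1$ that unfolds a formula of priority $e$ transforms a key as follows:
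\begin{itemize}
\item the coordinates before $k_e$ are kept, and those after it become $0$;
\item $k_e$ becomes $n+1$ if $e$ is odd, and $k_e-2^{-n}$ if $e$ is even.
\end{itemize}
Other steps do not change keys. For an occurrence with parents, choose an incoming step that gives the lexicographically least result, and take this result as its key.

Consider a branch with a good loose trace $(F_n)$, indexed by height. Let $e$ be the least priority that it unfolds infinitely often; $e$ is even. From some point on, the part $(s,k_0,\dots,k_e)$ of the key of $F_n$ never increases, and it decreases infinitely often. The first coordinate that is not eventually constant is eventually non-increasing, so its values are not natural numbers. Hence it is $k_d$ for an even $d$.

Consider only $n$ so large that $(s,k_0,\dots,k_{d-1})$ is constant and $k_d$ is non-increasing. Let $\tau_n$ be the maximal trace of chosen steps ending in $F_n$. It starts at height $s$. If $k_0=\dots=k_{d-1}=0$, then $\tau_n$ unfolds no priority below $d$, and we put $t=s$. Otherwise, let $j<d$ be the largest index with $k_j\ne0$. The last step of $\tau_n$ with priority below $d$ has priority $j$, and $k_j$ determines the height $m$ at which it starts. Indeed, either $k_j=m+1$, or $-k_j$ is a finite sum of distinct powers of two, the least of which is $2^{-m}$. Put $t=m+1$.

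In both cases, $t$ is independent of $n$, and $\tau_n$ unfolds no priority below $d$ from height $t$ on. Let $D_n$ be the set of heights $m\geqslant t$ at which it unfolds priority $d$. The number $r_n=\sum_{m\in D_n}2^{-m}$ is the value of $-k_d$ at $F_n$. So the sequence $(r_n)$ is non-decreasing and does not attain its limit $r$.

Since sequents are finite, a subsequence of $(\tau_n)$ converges to an infinite trace $\tau$ of chosen steps. The corresponding set $D$ satisfies $\sum_{m\in D}2^{-m}=r$. If $D$ were finite, it would be contained in some $D_n$, giving $r\leqslant r_n$. Hence $D$ is infinite and $\tau$ is good.
\end{proof}

\section{Processes, links and calls}\label{s5}

In this section, we define a machine that reads a $\Sigma$-proof $\pi$ of $\Gamma$ and writes a cut-free tree of loose inferences, starting at the root.

Each node of $\pi$ that is not the conclusion of a cut has a list of \emph{active} occurrences. For an initial sequent, the list is $\ol p,p$ (in this order) or $\top$. For $(\Box)$, it consists of the members of $\Di\Lambda$ followed by $\Box A$. Otherwise, it consists of the principal occurrence.

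A \emph{process} $P$ consists of a node of $\pi$, a \emph{label} for each occurrence at that node, and a \emph{record}. The record gives a further label to each member of a proper initial segment of the active list; at a cut, it is empty. The first active occurrence outside this segment is \emph{current}. The depth of $P$ is the depth of its node. For a label $\ell$, we define the process $P[\ell]$ according to the current formula.
\begin{itemize}
\item For $\ol p$ or $\Di C$, stay at the node and append $\ell$ to the record.
\item For a disjunction, conjunction or fixed-point formula, move to the premise. Copies of the component get the label $\ell$, and the other occurrences inherit the labels of their parents. For a conjunction, the premise will be specified.
\item For $\Box A$, move to the premise. Copies of $A$ get $\ell$, copies of $C\in\Lambda$ get the label recorded for $\Di C$, and members of $\ol{\Sigma_0}$ get the special label $\out$.
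\item For $p$, the result is a dummy, which will never be run.
\end{itemize}
At a cut, $P_0[\ell]$ and $P_1[\ell]$ denote the processes at the two premises, with $\ell$ on the cut formula and the other labels inherited. Moving to a premise always empties the record.

A \emph{state} consists of a \emph{running} process, a finite set of formulas $\Theta$ (the sequent still to be proved), and a \emph{store}. The store is a finite forest of \emph{links} and \emph{calls}, which alternate along each path. Labels are links, calls and $\out$. A link stores a process $Y[*]$ with a blank label $*$, its \emph{server}. A call stores a process, its \emph{caller}. Nothing is ever deleted from the store.

Initially, the store is empty, $\Theta$ is the set of formulas of $\Gamma$, and the running process is at the root with all labels $\out$. At any time, $\Xi$ denotes the union of the sets $\Sigma_0$ of those modal inferences whose conclusions have been visited by a running process. Let $P$ be the running process. There are four kinds of steps.

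\medskip
\emph{Cut.} If $P$ is at a cut, create a new root link $c$ with the server $P_1[*]$, and run $P_0[c]$.

\emph{Call.} If the current label is a link $c$ with the server $Y[*]$, create a call $k$ as a new child of $c$, with the caller $P$. Run $Y[k]$.

\emph{Reply.} Suppose the current label is a call $k$ with the caller $Q$. As we check below, the current formulas of $P$ and $Q$ are negations of each other. Let $X$ be that one of $P,Q$ whose current formula is disjunctive, and let $Y$ be the other. Create a link $c$ as a new child of $k$, with the server $Y[*]$, and run $X[c]$. If $Y$ is at $(\wedge)$, it takes the premise with the index $i$ used by the rule $(\vee)$ of $X$.

\emph{Output.} Suppose the current formula $F$ has the label $\out$.
\begin{itemize}
\item If $F$ is $\top$ or $p$, declare $\Theta$ initial and stop.
\item If $F$ is $\ol p$ or $\Di C$, write nothing and run $P[\out]$.
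\item If $F$ is principal in $(\vee)$, $(\wedge)$ or $(\eta)$, write this rule with the conclusion $\Theta$, add the component to $\Theta$, and run $P[\out]$. For $(\wedge)$, the machine forks into two copies, one for each premise.
\item If $F=\Box A$, write $(\Box)$ with the conclusion $\Theta$ and the premise $\ol\Xi\cup\{C\mid\Di C\in\Theta\}\cup\{A\}$. This premise is the new $\Theta$. Run $P[\out]$.
\end{itemize}
A \emph{run} is a maximal sequence of steps that follows one copy at each fork.

\medskip
A reply plays the part of a principal cut reduction. For example, in a reply on $\Di C$ and $\Box\ol C$, the new link represents the cut on $C$ between the premises of two modal inferences. It waits in the record of $X$ while $X$ deals with its remaining active formulas. Contraction needs no special treatment, since a link may be called many times and a call may receive many replies.

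We give each vertex $\ell$ of the store a formula $A_\ell$ and a depth. A link created at a cut gets the cut formula of the left premise and the depth of $P$. A call $k$ with the parent $c$ gets $\ol{A_c}$ and the depth of $c$. A link created in a reply gets the component selected by $X$ and the depth of $X$, increased by one if the current formulas are modal. If they are literals, the link is \emph{idle} and gets neither.

\begin{lemma}\label{inv}
Consider a state reached after $n$ modal inferences have been written. The running process has depth $n$, and every stored process has depth at most $n+1$. Moreover, the following holds for every running or stored process, where $m$ is its depth.
\begin{enumerate}
\item An occurrence labelled by a vertex $\ell$ is an occurrence of $A_\ell$, and $\ell$ has depth $m$. In particular, $\ell$ is not idle. The label recorded for $\Di C$ is $\out$ if $\Di C$ is labelled $\out$; otherwise it is a link of depth $m+1$ with the formula $C$.
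\item If the process is stored at a non-idle vertex $\ell$, then $\ell$ has depth $m$. The blank occurrences of a server, and the current occurrence of a caller, are occurrences of $\ol{A_\ell}$.
\item If $m=n$, then every formula labelled $\out$ belongs to $\Theta$, and so does a literal $\ol p$ for which a label has been recorded.
\item If $m=n+1$, then the record is empty, and every formula $F$ labelled $\out$ satisfies $\Di F\in\Theta$ or $\ol F\in\Xi$.
\end{enumerate}
Consequently, every step is defined, and all written inferences and initial sequents are correct.
\end{lemma}
\begin{proof}
We argue by induction on the number of steps. Items 1 and 2 are preserved by the definitions of $A_\ell$ and of depth. They show that the server used in a call and the caller used in a reply have depth $n$, and that the current formulas in a reply are negations of each other. These are not constants, because $\bot$ is never active. In a reply, $X[c]$ has the depth of $X$. So the depth of the running process changes only when $(\Box)$ is written, and then it grows by one.

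Between modal inferences, $\Theta$ and $\Xi$ only grow, and a component that gets the label $\out$ is added to $\Theta$. A label for $\ol p$ is recorded in one of two ways. In an output step, $\ol p$ is labelled $\out$. In a reply, the other process has the current formula $p$, so it already has a record for $\ol p$. In both cases, $\ol p\in\Theta$. A process of depth $n+1$ arises only as the server in a modal reply. Its formulas labelled $\out$ are members of $\ol{\Sigma_0}\subseteq\ol\Xi$ or come from formulas $\Di C$ labelled $\out$, which gives item 4. Finally, when $(\Box)$ is written, items 1, 3 and 4 give item 3 for the new $\Theta$.
\end{proof}

\section{Elimination of cuts}\label{s6}

The next lemma shows both that the machine is productive and that its output satisfies the condition on branches.

\begin{lemma}\label{run}
Every infinite run writes an infinite branch with a good loose trace.
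\end{lemma}
\begin{proof}
Fix an infinite run, and let $\mathcal F$ be the union of its stores. We use a game on $\mathcal F$ to select a branch of $\pi$ on which no cut formula starts a good trace.

\emph{Step 1: the game.} On each tree of $\mathcal F$, two players move from the root to successive children. The \emph{owner} of a vertex moves there, and loses if it has no children. The first player owns the root. A call is owned by the opponent of the owner of its parent. A link created in a reply to $k$ is owned by the owner of $k$ if the replying process was $X$, and by his opponent if the caller was $X$.

At a non-idle vertex $\ell$, we say that the owner \emph{holds} $A_\ell$ and his opponent holds $\ol{A_\ell}$. A move from a link to a call does not change the formulas held. A move from a call to a non-idle link replaces the formula of each player by one of its components. Idle links have no children. Thus an infinite play gives the two players threads that are negations of each other. The player with the good thread wins.

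All these formulas lie in the closure of one cut formula or of its negation. So this is a parity game, and each tree has a \emph{winner} and a \emph{loser}. Fix a winning strategy in each tree, and let $Z$ be the set of vertices reachable in plays that follow these strategies. A vertex is \emph{losing} if it belongs to $Z$ and is owned by the loser. All children of a losing vertex are in $Z$. Every other vertex of $Z$ has a child in $Z$.

Suppose a link $c\in Z$ is created with the server $Y[*]$, and $X[c]$ is run next. (For a cut, read $P_0$ and $P_1$ for $X$ and $Y$.) Then:
\begin{itemize}
\item[$(*)$] If the loser owns $c$, then $c$ is losing. If the winner owns $c$, then $c$ has a losing child $k$, and $Y[k]$ is run immediately after $k$ is created.
\end{itemize}

\emph{Step 2: a branch of $\pi$.} We find times $t_0<t_1<\dotsb$ such that all labels of the process $P^j$ running at time $t_j$, including the recorded ones, are losing or $\out$. Start with the initial state. Given $t_j$, consider the step made at that time.

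Case 1: output. Take the next running process $P^{j+1}=P^j[\out]$.

Case 2: cut. The new root is in $Z$. By $(*)$, one of $P^j_0[\ell]$ and $P^j_1[\ell]$ is run later with a losing $\ell$. Take it as $P^{j+1}$.

Case 3: call. The current label is losing, so the new call $k$ is in $Z$ and is owned by the winner. Hence $k$ has a child $c\in Z$, created later in a reply with the caller $P^j$. The loser owns $c$ exactly when $P^j$ is the process $X$ of that reply. By $(*)$, in either case a process $P^j[\ell]$ is run later, where $\ell$ is losing and is $c$ or a child of $c$. Take it as $P^{j+1}$.

Case 4: reply. The current label is losing, so the new link $c$ is in $Z$. Again the loser owns $c$ exactly when $P^j$ is $X$, and we finish as in Case 3.

Active lists are finite. Therefore the processes $P^j$ traverse an infinite branch of $\pi$. Let $\tau$ be a good trace on this branch. Its occurrences are labelled by the processes $P^j$. A copying step preserves the label. A proper step takes $\out$ to $\out$. It takes a losing vertex to a losing descendant, and the path between them contains exactly one move from a call to a link. For a step from $\Di C$ to $C$, the new label is passed on through the record.

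Suppose the labels of $\tau$ are vertices. Then they lie on an infinite play within $Z$, and the thread of $\tau$ is a tail of the loser's thread. This is impossible, since $\tau$ is good. Hence all labels of $\tau$ are $\out$.

\emph{Step 3: the written branch.} For large $j$, let $F_j$ be the formula of $\tau$ at the node of $P^j$. By Lemma~\ref{inv}, it belongs to $\Theta$ at time $t_j$. We connect it to $F_{j+1}$ at time $t_{j+1}$ by a loose trace. Recall that written non-modal inferences keep all formulas.

If $P^j$ and $P^{j+1}$ have equal depth, then no modal inference is written between these times. If $\tau$ makes no proper step here, we only copy $F_j$. Otherwise, $F_j$ is current at time $t_j$, and the same proper step is written at that time. After it, we copy $F_{j+1}$.

If the depth grows, then exactly one modal inference is written between $t_j$ and $t_{j+1}$. If $F_j=\Di F_{j+1}$, then $F_j$ is copied up to this inference and passes through it. If $F_j=\Box F_{j+1}$, then $F_j$ is current, and the inference is written at time $t_j$ with $F_j$ principal.

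The resulting loose trace has the same proper steps as $\tau$. So the written branch is infinite and the trace is good.
\end{proof}

\begin{theorem}[cut elimination]\label{main}
There is a computable non-expansive operation $\ce$ that, for every set of formulas $\Sigma$, maps each $\Sigma$-proof to a slim cut-free $\Sigma$-proof of the same sequent.
\end{theorem}
\begin{proof}
By Lemmas~\ref{inv} and~\ref{run}, the machine writes a cut-free loose $\Sigma$-proof. Apply Lemma~\ref{slim} and restore any repetitions in the root sequent. This defines $\ce(\pi)$. Each of its inferences is obtained in finitely many steps from finitely many inferences of $\pi$, without consulting $\Sigma$. By Lemma~\ref{inv}, the machine reads only inferences of depth less than $n$ until it has written $n$ modal inferences. Hence $\ce$ is non-expansive.
\end{proof}

A \emph{cyclic proof} is a finite tree with back-links whose unravelling is a proof. The standard folding argument now applies. Unlike the procedure of \cite{AK}, it uses an automaton.

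\begin{corollary}
Given a finite $\Sigma$ and a $\Sigma$-proof $\pi$, one can compute a slim cut-free cyclic $\Sigma$-proof of the same sequent from a finite part of $\pi$. In particular, cuts can be effectively eliminated from regular proofs with preservation of regularity.
\end{corollary}
\begin{proof}
All premises of $\ce(\pi)$ are subsets of one finite closure. A B\"uchi automaton can guess a good trace, so a deterministic parity automaton recognises the branches that have one. Label the nodes of $\ce(\pi)$ with its states. Cut each branch at the first node $v$ that has a node $u$ below it with the same sequent and state, such that the least state priority on the segment $(u,v]$ is even. Link $v$ to $u$. Every infinite branch contains such a pair, so the resulting tree is finite.

The edges used infinitely often by an infinite path in this graph form a union of segments $(u,v]$. Hence the automaton accepts the path. For the last assertion, note that a regular proof uses finitely many assumptions.
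\end{proof}

\section{Strong neighbourhood completeness}\label{s7}

In this section, we identify the consequence relation of the calculus. For arbitrary sets $\Sigma$ and $\Gamma$, put $\Sigma;\Gamma\vdash A$ if $\ol{\Gamma_0},A$ has a $\Sigma$-proof for some finite $\Gamma_0\subseteq\Gamma$. Put $\Sigma;\Gamma\vDash A$ if $\sem\Gamma\subseteq\sem A$ in every model with $\Box\sem\Sigma=W$.

The case $\Sigma=\emptyset$ is local consequence. Global consequence $\Sigma\vDash_g A$ means that $\sem A=W$ whenever $\sem\Sigma=W$. It is equivalent to $\Sigma;\Sigma\vDash A$. Indeed, if $Z=\sem\Sigma$ is non-empty and $\Box Z=W$, then $\Box X=\Box(X\cap Z)$ for all $X$. So restricting the model to $Z$ commutes with $\Box$, complements and arbitrary unions, and therefore preserves the truth of all formulas.

\begin{lemma}\label{sound}
If $\Gamma$ has a $\Sigma$-proof and $\Box\sem\Sigma=W$, then $\sem{\bigvee\Gamma}=W$.
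\end{lemma}
\begin{proof}
Suppose all of $\Gamma$ is false at some world. We climb the proof, keeping a world $w$. For each occurrence $F$ in the sequent, we keep a play that ends in $(w,F)$ and follows a winning strategy of Falsifier.

At $(\vee)$ and $(\eta)$, extend the play of the principal formula. At $(\wedge)$, take the premise chosen by its strategy. At a cut, take the premise whose cut formula is false and start a new play. At $(\Box)$, the strategies for $\Di\Lambda$ choose finitely many sets. Let $X$ be their intersection with $\sem\Sigma$. Then $w\in\Box X$, and the strategy for $\Box A$ answers $X$ with some $w'\in X$. Continue the plays at $w'$, and start new ones for $\ol{\Sigma_0}$.

We never reach an initial sequent. So we obtain an infinite branch without a good trace, a contradiction.
\end{proof}

The next construction adapts the game of \cite{NW}.

\begin{lemma}\label{model}
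Suppose some sequent has no $\Sigma$-proof. Then there is a model such that $\Box\sem B=W$ for all $B\in\Sigma$, and every finite set without a $\Sigma$-proof has all its members false at some world.
\end{lemma}
\begin{proof}
In the proof search game, Prover chooses a cut-free loose inference, possibly an initial one, with the given conclusion. Refuter chooses a premise. A player who cannot move loses, and Prover wins an infinite play if it has a good loose trace. A trace from a given formula at a given stage stays in a finite closure, so a B\"uchi automaton recognises the existence of a good one. There are countably many starting points. Thus the game is Borel and determined. By Lemma~\ref{slim}, Refuter wins from every unprovable set. Fix a winning strategy for each such set.

Let $W$ consist of the finite plays following these strategies that have no moves or end with a premise of $(\Box)$. Extend each $w\in W$ to plays $w=w_0,w_1,\dots$ following the same strategy. In these plays, Prover uses only $(\vee)$, $(\wedge)$ and $(\eta)$, drops no formulas, and repeats infinitely often each application that becomes possible. If none is possible, put $w_k=w$. The last sequents $\Theta_k(w)$ of $w_k$ increase with $k$, and none is initial. Make $p$ true at $w$ if $\ol p\in\Theta_k(w)$ for some $k$.

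Write $\Sigma$ as an increasing union of finite sets $\Sigma_k$. For $\Box A\in\Theta_k(w)$, let $w(k,A)\in W$ extend $w_k$ by the modal inference with the premise $\ol{\Sigma_k}\cup\{C\mid\Di C\in\Theta_k(w)\}\cup\{A\}$. Put
\[
U_m(w)=\{w(k,A)\mid k\geqslant m,\ \Box A\in\Theta_k(w)\},
\]
and let $w\in\Box X$ if $U_m(w)\subseteq X$ for some $m$. This defines a model, since the sets $U_m(w)$ decrease.

We describe a strategy of Falsifier from $(w,F)$ with $F\in\Theta_0(w)$. He keeps an index $k$ such that the present formula belongs to $\Theta_k(w)$. At a disjunction, conjunction or fixed point, he advances $k$ past the next corresponding inference. At a conjunction, he copies Refuter's choice in that inference. At $\Di C$, he plays $U_k(w)$. At $\Box A$, he answers a set containing $U_m(w)$ with $w(\max\{k,m\},A)$. On entering a new world, he resets $k$ to $0$.

He wins all finite plays. An infinite play yields a play won by Refuter, together with a loose trace having the same thread. So this thread is not good. Thus all of $\Theta_0(w)$ is false at $w$. In particular, $U_k(w)\subseteq\sem B$ for $B\in\Sigma_k$, whence $\Box\sem B=W$.
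\end{proof}

It remains to pass from finite sets to infinite ones.

\begin{lemma}\label{ultra}
Suppose $\Box\sem B=W$ for all $B\in\Sigma$. Let $W'$ be the set of ultrafilters on $W$, and put $h(X)=\{U\in W'\mid X\in U\}$. There is a model on $W'$ such that $\sem A'=h(\sem A)$ for every formula $A$, and $\Box'\sem\Sigma'=W'$.
\end{lemma}
\begin{proof}
The map $h$ is an embedding of Boolean algebras. Put $\sem p'=h(\sem p)$ and
\[
Z=\bigcap_{B\in\Sigma}h(\sem B),\qquad
\Box'Y=h\Bigl(\bigcup\{\Box X\mid h(X)\cap Z\subseteq Y\}\Bigr).
\]
Since $h$ and $\Box$ preserve finite intersections, so does $\Box'$. Taking $X=W$ gives $\Box'Z=W'$. Suppose $h(X_1)\cap Z\subseteq h(X)$. By the ultrafilter lemma, $X_1\cap\sem{\Sigma_0}\subseteq X$ for some finite $\Sigma_0\subseteq\Sigma$. Hence $\Box X_1\subseteq\Box X$. It follows that $\Box'h(X)=h(\Box X)$.

Let $R$ be the range of $h$. It contains all values of $\Box'$ and $\Di'$. We claim that a guarded term has its value in $R$ whenever all variables with free occurrences outside modalities have values in $R$. This follows by induction on the term. In the case $\eta x.B$, the value is also a value of $B$, and $x$ occurs in $B$ only under modalities.

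A second induction shows that evaluation of guarded terms commutes with $h$. Only the case $\eta x.B$ needs an argument. Let $f$ and $f'$ be the maps defined by $B$ in the two models, with parameters corresponding under $h$. By the induction hypothesis, $f'\circ h=h\circ f$. So $h$ is an order isomorphism between the fixed points of $f$ and those fixed points of $f'$ that lie in $R$. By the claim, the least and greatest fixed points of $f'$ lie in $R$. Hence they are the images of those of $f$.

Every formula is equivalent to a guarded one. Thus $\sem A'=h(\sem A)$ for all $A$, and $\sem\Sigma'=Z$.
\end{proof}

\begin{theorem}[strong completeness]\label{compl}
For arbitrary sets of formulas $\Sigma$ and $\Gamma$, we have $\Sigma;\Gamma\vdash A$ if and only if $\Sigma;\Gamma\vDash A$.
\end{theorem}
\begin{proof}
Soundness follows from Lemma~\ref{sound}. Suppose $\Sigma;\Gamma\nvdash A$. In the model of Lemma~\ref{model}, the sets $\sem{\ol A}$ and $\sem B$, for $B\in\Gamma$, have the finite intersection property. An ultrafilter containing them refutes $\Sigma;\Gamma\vDash A$ in the model of Lemma~\ref{ultra}.
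\end{proof}

Kripke models do not suffice here. Over them, $q\to\Box^+p$ follows globally from $\{q\to\Box^np\mid n\geqslant1\}$. However, no finite part of $\{\Box^np\mid n\geqslant1\}$ implies $\Box^+p$. By the theorem, some world of a neighbourhood model satisfies all $\Box^np$ and refutes $\Box^+p$. Making $q$ true only at that world gives a countermodel.

\section{The logic $\Kp$}\label{s8}

In this section, we recover the cut elimination theorem of \cite{Sh} and prove the conjecture stated there.

Formulas of $\Kp$ are built from variables and $\bot$ by $\to$, $\Box$ and $\Box^+$. We identify them with their translations, reading $\Box^+A$ as $\nu x.\Box(A\wedge x)$. For a fixed $\Sigma$, Shamkanov's calculus $\mathsf S$ has the initial sequents $\Gamma,p\Rightarrow p,\Delta$ and $\Gamma,\bot\Rightarrow\Delta$, the usual invertible rules for $\to$, and the modal rules
\[
\frac{\Omega\Rightarrow A}{\Phi,\Box\Lambda,\Box^+\Pi\Rightarrow\Box A,\Psi},\qquad
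\frac{\Omega\Rightarrow A\qquad\Omega\Rightarrow\Box^+A}{\Phi,\Box\Lambda,\Box^+\Pi\Rightarrow\Box^+A,\Psi}.
\]
Here $\Omega=\Sigma_0,\Lambda,\Pi,\Box^+\Pi$ for a finite $\Sigma_0\subseteq\Sigma$. Every infinite branch must cross infinitely many modal inferences. Almost all of them must have one and the same principal formula $\Box^+A$ and be crossed through the right premise. A proof in $\mathsf S$ is slim if $\Lambda$ and $\Pi$ never contain repetitions.

\begin{propos}\label{transl}
For formulas of $\Kp$, the following are equivalent:
\begin{enumerate}
\item $\Gamma\Rightarrow\Delta$ is provable from $\Sigma$ in $\mathsf S+\mathsf{cut}$;
\item $\ol\Gamma,\Delta$ has a $\Sigma$-proof;
\item $\Gamma\Rightarrow\Delta$ has a slim cut-free proof from $\Sigma$ in $\mathsf S$.
\end{enumerate}
\end{propos}
\begin{proof}
For a sequent $s=(\Gamma\Rightarrow\Delta)$, let $s^\flat$ be the set $\ol\Gamma\cup\Delta$. Item 3 trivially implies item 1.

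Assume item 1, and replace each sequent $s$ by $s^\flat$. The rules for $\to$ become $(\wedge)$ or two applications of $(\vee)$. For a modal rule, unfold the relevant fixed points, apply $(\Box)$, and decompose the resulting formulas $\ol B\vee\ol{\Box^+B}$ and $A\wedge\Box^+A$. The branch condition gives a good loose trace through $\Box^+A$, $\Box(A\wedge\Box^+A)$ and $A\wedge\Box^+A$. Lemma~\ref{slim} yields item 2.

Assume item 2. By Theorem~\ref{main}, there is a cut-free proof $\pi$. We build a proof in $\mathsf S$ from the root, assigning a node $u$ of $\pi$ to each sequent $s$ that is the root or a modal premise. Each formula at $u$ will be of one of three kinds: a member of $s^\flat$; a formula $\ol B\vee\ol{\Box^+B}$ with both components in $s^\flat$; or a formula $A\wedge\Box^+A$ one of whose components is the succedent of $s$.

Apply the rules for $\to$ to $s$ as long as possible. Consider a resulting branch that ends in a non-initial sequent $s'$. Let $H$ consist of the formulas at $u$, the members of $r^\flat$ for all $r$ on this branch, and the unfoldings of the fixed-point formulas among these. Then $H$ contains both components of each of its disjunctions and some component of each of its conjunctions. So we can climb $\pi$ from $u$ within $H$. At $A\wedge\Box^+A$, we always choose the succedent of $s$.

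All formulas are guarded, so we reach an initial sequent or a modal inference. The former is impossible, since $s'$ is not initial. The principal formula of the modal inference comes from some $\Box A$ or $\Box^+A$ in the succedent of $s'$. Its $\Di$-formulas come from boxed formulas in the antecedent. Apply the corresponding modal rule to $s'$, with the same $\Sigma_0$ and with $\Lambda$ and $\Pi$ the largest possible sets. Assign the premise in $\pi$ to each new premise.

An infinite branch of the constructed tree determines an infinite branch of $\pi$. A good trace on the latter eventually cycles through $\Box^+A$, $\Box(A\wedge\Box^+A)$ and $A\wedge\Box^+A$ for some $A$. From then on, every modal inference of our branch has the principal formula $\Box^+A$. By our choice at $A\wedge\Box^+A$, it is crossed through the right premise. This proves item 3.
\end{proof}

Let $\Sigma;\Gamma\vdash_\omega A$ denote derivability in the Hilbert system for $\Kp$ with the rule
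\[
\frac{B_n\to\Box(A\wedge B_{n+1})\quad(n\in\mathbb N)}{B_0\to\Box^+A}.
\]
Assumptions above a necessitation, or above a premise of this rule with $n>0$, must belong to $\Sigma$. The remaining ones, which are finite in number, must belong to $\Gamma$. By \cite[Proposition 3]{Sh}, for finite $\Gamma$ we have $\Sigma;\Gamma\vdash_\omega A$ if and only if $\Gamma\Rightarrow A$ is provable from $\Sigma$ in $\mathsf S+\mathsf{cut}$. Combining this with Proposition~\ref{transl} and Theorem~\ref{compl}, we obtain the conjecture.

\begin{theorem}\label{conj}
For formulas of $\Kp$ and arbitrary sets $\Sigma$ and $\Gamma$, we have $\Sigma;\Gamma\vdash_\omega A$ if and only if $\Sigma;\Gamma\vDash A$. In particular, $\Kp$ with $\omega$-derivations is strongly locally and globally neighbourhood complete.
\end{theorem}

\section{Infinitary derivations and alternation}\label{s9}

In this section, we determine how far $\omega$-derivations remain complete in the $\mu$-calculus.

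Let $\vec A=(A_1,\dots,A_r)$ be terms with free variables among $x_1,\dots,x_r$. Eliminating the variables one at a time gives formulas $(\nu\vec A)_j$ that define the greatest solution of $\vec x=\vec A(\vec x)$ in every model. The general form of Shamkanov's rule is
\[
(\omega)\ \frac{B_{n,j}\to A_j(B_{n+1,1},\dots,B_{n+1,r})\quad(n\in\mathbb N,\ 1\leqslant j\leqslant r)}{B_{0,1}\to(\nu\vec A)_1}.
\]
Take all theorems of Kozen's calculus, that is, all Kripke-valid formulas, as axioms. A formula is \emph{derivable from $\Sigma$} if it has a well-founded derivation from axioms and members of $\Sigma$ by modus ponens, necessitation for $\Box$ and $(\omega)$. Derivable formulas are global consequences of $\Sigma$, because the premises of $(\omega)$ make the sets $\bigcup_n\sem{B_{n,j}}$ a post-fixed point of $\vec A$.

\begin{theorem}\label{af}
Suppose $A$ and all members of $\Sigma$ are alternation-free. Then $\Sigma\vDash_gA$ if and only if $A$ is derivable from $\Sigma$.
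\end{theorem}
\begin{proof}
Assume $\Sigma\vDash_gA$. We may suppose that all formulas are guarded. By Theorems~\ref{compl} and~\ref{main}, some sequent $\ol{\Sigma_0},A$ with $\Sigma_0\subseteq\Sigma$ has a slim cut-free $\Sigma$-proof. Each of its infinite branches crosses $(\Box)$ infinitely often. Let $\Gamma_v$ be the sequent at a node $v$. Call $v$ \emph{open} if $\bigvee\Gamma_{v'}$ is underivable for $v'=v$ and for all $v'$ below $v$. Suppose, for a contradiction, that the root is open.

\emph{Step 1: choosing a trace origin.} The rules preserve derivability, so every open node has an open child. Thus the infinite branches of open nodes form a non-empty compact space $K$. Call a trace \emph{$\mu$-free} if it unfolds no $\mu$-formula. For an occurrence $o$, the branches in $K$ with an infinite $\mu$-free trace from $o$ form a closed set, by K\"onig's lemma. These countably many sets cover $K$, since the formulas are alternation-free. By the Baire category theorem, there are an occurrence $o$ and an open node $u$ such that every branch in $K$ through $u$ has such a trace from $o$. We may take $u$ to be a modal premise above $o$.

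From now on, consider only nodes $v$ at or above $u$. Let $S_v\subseteq\Gamma_v$ consist of the formulas reached from $o$ by $\mu$-free traces. It is non-empty if $v$ is open. Let $G_v$ be the conjunction of the negations of the other formulas of $\Gamma_v$.

\emph{Step 2: applying $(\omega)$.} Take a variable $x_S$ for each non-empty subset $S$ of the closure of the formula at $o$. For a non-open child $v$ of an open node, put $\alpha_v=\bigvee S_v$. For an open $v$, put $\alpha_v=\bigvee S_v\vee\beta_v$, where $\beta_v$ is given by the table below and $v'$ ranges over the premises of $v$.
\[
\begin{array}{l|cc}
&(\Box)&\text{other rules}\\\hline
\text{principal formula in }S_v&\Box x_{S_{v'}}&\bigwedge_{v'}\alpha_{v'}\\
\text{principal formula not in }S_v&\Di x_{S_{v'}}&\bigvee_{v'}\alpha_{v'}
\end{array}
\]
This recursion stops at the next modal inferences. Let $L_n$ be the finite set of open modal premises whose depth exceeds that of $u$ by $n$. Put
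\[
B_{n,S}=\bigvee\{G_v\mid v\in L_n,\ S_v=S\},\qquad
A_S=\bigvee\{\alpha_v\mid v\in\textstyle\bigcup_nL_n,\ S_v=S\}.
\]
The second disjunction is finite up to propositional equivalence.

We claim that $G_v\to\alpha_v(\vec B_{n+1})$ is derivable whenever $\alpha_v$ is defined and the depth of $v$ exceeds that of $u$ by $n$. For non-open $v$, this says that $\bigvee\Gamma_v$ is derivable. For open $v$, we follow the recursion. At $(\Box)$, the formula $G_v\to\Box G_{v'}$ is derivable in the first row of the table, and $G_v\to\Di G_{v'}$ in the second. Moreover, $G_{v'}$ is a disjunct of $B_{n+1,S_{v'}}$. For the other rules, $G_v\to\bigvee S_v\vee\bigwedge_{v'}G_{v'}$ is an axiom in the first row, and $G_v\to\bigvee_{v'}G_{v'}$ in the second. The claim follows.

Hence all formulas $B_{n,S}\to A_S(\vec B_{n+1})$ are derivable. List $S_u$ first and put $N_S=(\nu\vec A)_S$. The rule $(\omega)$ gives $G_u\to N_{S_u}$.

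\emph{Step 3: each $N_S\to\bigvee S$ is an axiom.} In a Kripke model, fix a positional winning strategy of Falsifier. A play from a false position that follows this strategy and is halted at the first $\mu$-formula is finite. So false positions have ordinal ranks, which decrease with every such move from a formula other than a $\mu$-formula.

Suppose that $N_S$ is true and all of $S$ is false at $w$. Choose $w$ and $S$ so that the largest rank $\gamma$ of a position $(w,F)$ with $F\in S$ is as small as possible. Some $\alpha_v(\vec N)$ with $S_v=S$ is true at $w$. As $\bigvee S_v$ is false, $v$ is open and $\beta_v(\vec N)$ is true.

If the rule at $v$ is not modal, pass to a premise $v'$ such that $\alpha_{v'}(\vec N)$ is true and all of $S_{v'}$ is false, with ranks at most $\gamma$. In the first row of the table, follow the strategy when there is a choice. In the second, take a true disjunct. Repeating this, we reach a modal inference with an open premise $v'$. In the first row, let $w'$ be the successor of $w$ chosen by Falsifier for the principal formula. In the second, let $w'$ be a witness for $\Di N_{S_{v'}}$. At $w'$, the formula $N_{S_{v'}}$ is true and all members of the non-empty set $S_{v'}$ are false, with ranks below $\gamma$. This contradicts the choice of $\gamma$.

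Steps 2 and 3 show that $\bigvee\Gamma_u$ is derivable, although $u$ is open.
\end{proof}

One alternation is enough to destroy this equivalence. Our diagonal argument is suggested by the hierarchy theorems of Lubarsky and Bradfield \cite{Lu,Br}. Write $\Di^+B$ for $\mu y.\Di(B\vee y)$, and fix distinct propositional variables $q$, $c$ and $e$.

\begin{theorem}\label{fail}
Let $G$ be the formula $q\to\nu x.\Di^+(c\wedge x)$. There is a set $\Sigma$ of alternation-free formulas such that $\Sigma\vDash_gG$, but $G$ is not derivable from $\Sigma$.
\end{theorem}
\begin{proof}
A \emph{claim} is a formula or a pair $(\vec A,\vec B)$, where $\vec A$ is as in $(\omega)$ and $\vec B$ is a tuple of formulas of the same length. The \emph{justifications} of a formula $F$ are the following finite sets of claims:
\begin{itemize}
\item $\emptyset$, if $F$ is an axiom or $F\in\Sigma$;
\item $\{B,B\to F\}$, for any $B$;
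\item $\{B\}$, if $F=\Box B$;
\item $\{(\vec A,\vec B)\}$, if $F=B_1\to(\nu\vec A)_1$.
\end{itemize}
The justifications of $(\vec A,\vec B)$ are the sets $\{(\vec A,\vec B')\}\cup\{B_j\to A_j(\vec B')\mid 1\leqslant j\leqslant r\}$, for any $\vec B'$.

Enumerate all finite sets of claims as $J_0,J_1,\dotsc$. For each claim $a$ and each $n\in\mathbb N$, choose a variable $p_{a,n}$ whose index exceeds those of all propositional variables in $a$. Choose them distinct from each other and from $q,c,e$. Let $\Sigma$ consist of
\begin{gather*}
q\to p_{G,0},\qquad \ol{\nu x.\Di(e\wedge x)},\qquad p_{F,0}\to c\quad\text{for all formulas }F,\\
p_{a,n}\to\Di(e\wedge p_{a,n+1})\vee D_{a,n}\quad\text{for all claims }a\text{ and all }n.
\end{gather*}
Here $D_{a,n}$ is $\bigwedge_{b\in J_n}\Di p_{b,0}$ if $J_n$ justifies $a$, and $\bot$ otherwise. The formula $D_{a,n}$ depends on $\Sigma$ only through the question whether $a\in\Sigma$. So membership in $\Sigma$ is well defined by recursion on the largest index of a variable.

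Suppose $G$ is derivable. Its derivation gives a tree of claims in which the children of each node form a justification. Each application of $(\omega)$ becomes an infinite chain of pairs, and every branch contains finitely many formulas. Replace a node with the claim $a$ and the justification $J_n$ by a chain of worlds numbered $0,\dots,n$. Let the last of these see the first worlds of the children. Make $p_{a,m}$ true at world $m$ of this chain, and $e$ true at the worlds with $m>0$. Make $c$ true at world $0$ if $a$ is a formula, and $q$ true at the root. All of $\Sigma$ is true everywhere in this Kripke model. No path meets $c$ infinitely often, so $G$ is false at the root. This contradicts soundness. Hence $G$ is not derivable.

Now take any model with $\sem\Sigma=W$. The negation of $\nu x.\Di^+(c\wedge x)$ defines the union of the sets
\[
M_\alpha=\Box^+(\sem{\ol c}\cup M_{<\alpha}),\qquad\text{where } M_{<\alpha}=\bigcup_{\beta<\alpha}M_\beta.
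\]
We show by induction on the ordinal $\alpha$ that a formula $F$ is derivable whenever $\sem{p_{F,0}}$ meets $M_\alpha$. Put $V=M_\alpha\cap(\sem{\ol c}\cup M_{<\alpha})$, so that $M_\alpha=\Box V$. Let $Y$ be the set of claims $b$ such that $\sem{p_{b,0}}$ meets $V$. All formulas $b\in Y$ are derivable by the induction hypothesis, since $p_{b,0}\to c$ belongs to $\Sigma$.

Suppose $\sem{p_{a,0}}$ meets $M_\alpha$. We claim that $a$ has a justification contained in $Y$. Otherwise, every $D_{a,n}$ is false throughout $M_\alpha=\Box V$. Then the non-empty set $X=M_\alpha\cap\bigcup_n\sem{p_{a,n}}$ satisfies $X\subseteq\Di(\sem e\cap X)$. This contradicts $\sem{\nu x.\Di(e\wedge x)}=\emptyset$.

In particular, every pair in $Y$ has a justification contained in $Y$. Iterating, we extend the pair to an instance of $(\omega)$ all of whose premises are derivable. Hence every formula with a justification contained in $Y$ is derivable. This completes the induction.

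A world refuting $G$ would lie in $\sem{p_{G,0}}\cap M_\alpha$ for some $\alpha$, making $G$ derivable. Therefore $\Sigma\vDash_gG$.
\end{proof}

\end{document}
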